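\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem*{teoA}{Theorem 1}
\newtheorem*{teoB}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{rmk}[teor]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\TAF}{\mathrm{TAF}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\can}{\omega_{\mathrm{can}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
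\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[String orientations on compact Shimura curves]{String orientations and ordinary $p$-adic families\\ on compact Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Hopkins and Rezk lifted the Witten genus to a map of $E_\infty$-rings from string bordism to topological modular forms. Their construction depends on the cusp of the modular curve, through the Eisenstein measure. We decide when such a map exists for the spectra of topological automorphic forms of compact quaternionic and unitary Shimura curves. Over the Witt vectors of a perfect field $\kappa$, an $E_\infty$ string orientation exists if and only if $\kappa$ contains the $\Z_p$-extension of $\F_p$. This holds at every level if $p\geq5$, and at every rigid level if $p=2,3$. At rigid level we also classify the orientations. The role of the Eisenstein measure is played by an ordinary family on the Igusa tower, which we construct without $q$-expansions.
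\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Shimura curve of PEL type with good reduction at a prime $p$, and suppose that the $p$-divisible group of the universal abelian scheme is governed by a one-dimensional summand of height two. A theorem of Lurie then produces a $p$-complete $E_\infty$-ring $\TAF$, whose homotopy groups are built from automorphic forms on $X$. This paper is about its $E_\infty$-orientations, that is, the maps of $E_\infty$-rings
\[
MO\br n\longrightarrow \TAF .
\]
Here $MO\br n$ is the Thom spectrum of the $(n-1)$-connected cover of $BO$, so $MO\br8=M\mathrm{String}$.

For the modular curve, Ando, Hopkins and Rezk proved in \cite{AHR} that the Witten genus comes from such a map. They described orientations by means of $p$-adic measures interpolating modular forms on which $T_p$ has the eigenvalue $1+p^{k-1}$. Wilson extended their method to level structures (\cite{Wi}), Senger constructed complex $E_\infty$-orientations of $\mathrm{tmf}_1(N)$ (\cite{Se}; see also \cite{Ab}), and Sprang and Naumann found uncountably many string orientations of $\mathrm{tmf}$ (\cite{SN}). All these orientations are made from Eisenstein series. Orientations of Lubin--Tate spectra are also known (\cite{Se}, \cite{BSY}), but they only concern the formal neighbourhood of one point of $X$.

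\subsubsection*{The compact setting: doing without cusps}

Spectra of topological automorphic forms were defined by Behrens and Lawson for unitary Shimura varieties (\cite{BL}) and by Hill and Lawson for quaternionic Shimura curves (\cite{HL}). Behrens and Hopkins asked in \cite[\S9.4]{BH} whether $\TAF$ is oriented by a bordism theory, as $KO$ and $\mathrm{tmf}$ are. The first case that goes beyond modular curves is that of compact Shimura curves, which carry no Eisenstein series. To our knowledge, neither an $E_\infty$-orientation nor an obstruction to one was known for them.

We solve the $E_\infty$ form of the problem for these curves. The answer depends on the ring of constants, because power operations are semilinear. Over a ring of Witt vectors with Frobenius $\sigma$, the Eisenstein relation turns into
\[
h-\sigma T_ph+p^{k-1}\sigma^2\br p h=0 .
\]
On a compact curve this equation has no non-zero solution of weight $k\ge4$ if $\sigma$ has finite order. If the residue field is large enough, then ordinary forms do give solutions, and we show that these can be assembled into an orientation.

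\subsubsection*{Main results}

Let $X_K$ be a quaternionic or unitary Shimura curve over $\Z_p$ of level $K$ prime to $p$, as in \S\ref{moduli}, and let $\TAF(K)$ be its spectrum of topological automorphic forms. We call $K$ \emph{rigid} if the stack $X_K$ is a scheme. For a perfect field $\kappa$ of characteristic $p$, with spherical Witt vectors $\Sph_{W(\kappa)}$, put
\[
\TAF(K)_\kappa:=\bigl(\TAF(K)\wedge\Sph_{W(\kappa)}\bigr)^\wedge_p .
\]
Let $\F_\infty:=\bigcup_m\F_{p^{p^m}}$ be the $\Z_p$-extension of $\F_p$. Throughout the paper $X_K$ is assumed to be \emph{proper} over $\Z_p$.

The first result, proved as Theorem \ref{main}, is a criterion for existence.

\begin{teoA}
Suppose that $K$ is rigid or that $p\geq5$. The following are equivalent:
\begin{enumerate}[noitemsep]
\item $\kappa$ contains $\F_\infty$;
\item there is an $E_\infty$-map $M\mathrm{String}\to\TAF(K)_\kappa$;
\item for some $n$, there is an $E_\infty$-map from $MO\br n$ or $MU\br n$ to $\TAF(K)_\kappa$.
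\end{enumerate}
\end{teoA}

The implication from (3) to (1) holds for all $p$ and $K$, so $\TAF(K)$ itself has no orientation of this kind. On the other hand, the $p$-completion of $\varinjlim_K\TAF(K)$ always has an $E_\infty$ string orientation (Corollary \ref{infinite}). For $p\geq5$, condition (1) also gives $E_\infty$-maps from $MU$ and $MSO$ (Corollary \ref{complex}). We do not treat existence at non-rigid level for $p=2,3$, nor Shimura varieties of higher dimension.

The second result, proved as Theorem \ref{class}, describes all orientations. Let $V_r$ be the ring of functions over $W(\kappa)$ on the $r$-th layer of the Igusa tower modulo $\pm1$, and let $U$ be the Atkin operator composed with $\sigma$.

\begin{teoB}
If $K$ is rigid and $n\geq8$, then there is a bijection
\[
\pi_0\Map_{E_\infty}\bigl(MO\br n,\TAF(K)_\kappa\bigr)\cong\Bigl\{(a_r)\in\varprojlim_{\Tr}V_r\;\Big|\;a_0=1\ \text{and}\ Ua_r=a_r\ \text{for all}\ r\Bigr\}.
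\]
This set is either empty or uncountable.
\end{teoB}

The paper is arranged as follows. In \S2 we collect the properties of the curves and of their spectra that will be needed.

In \S3 we define $U$, using Serre--Tate coordinates where one would classically use $q$-expansions. We then construct, by Lang's theorem, a measure fixed by $U$ whose total mass is $1$.

In \S4 we recall the obstruction theory of \cite{AHR}, which is our topological framework, and we compute Rezk's logarithms on automorphic forms.

In \S5 we show that the map which glues the two chromatic layers of the spectrum of units acts on measures as $1-U$. This gives Theorem 2.

In \S6 we combine the preceding results with an archimedean estimate and obtain Theorem 1 and its corollaries.

\subsubsection*{Notation}

We write $W=W(\kappa)$ and $\sigma$ for its Frobenius automorphism. We let $\sigma$ act on completed tensor products $(-)\,\hat\otimes_{\Z_p}W$ through the second factor. We set $\Gamma=\Z_p^\times/\{\pm1\}$ and $\Gamma_r=(\Z/p^r)^\times/\{\pm1\}$. The sphere spectrum is $\Sph$, and $bo\br n$, $bu\br n$ are the $(n-1)$-connected covers of $KO$, $KU$. Weights $k$ are even non-negative integers.

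\section{Shimura curves and topological automorphic forms}

This section introduces the two families of curves, the Hecke operator at $p$ and the associated spectra.

\subsection{The moduli problems}\label{moduli}

In the \emph{quaternionic case}, $D$ is an indefinite quaternion division algebra over $\Q$, split at $p$, with maximal order $\mathcal O_D$, and $\mathbf G=D^\times$. The stack $X_K$ classifies abelian surfaces $A$ with an action of $\mathcal O_D$ and a $K$-orbit of trivializations of the prime-to-$p$ Tate module. Such a surface has a unique principal polarization $\lambda$ compatible with a suitable fixed involution of $D$. See \cite{Bu} and \cite{HL}.

In the \emph{unitary case}, $F$ is an imaginary quadratic field in which $p=\mathfrak p\bar{\mathfrak p}$ splits, $D$ is a central simple $F$-algebra of degree two with a positive involution of the second kind, split above $p$, and $\mathbf G$ is an associated unitary similitude group of signature $(1,1)$. The stack $X_K$ is that of \cite{BL} at height two. It classifies abelian fourfolds $A$ with an action of $\mathcal O_D$, a prime-to-$p$ polarization $\lambda$ and a $K$-level structure. We scale $\lambda$ so that the similitude factor of the level structure is a unit at all primes other than $p$.

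In both cases $K$ is a compact open subgroup of $\mathbf G(\mathbb A^{p,\infty})$ stabilizing the reference lattice. It is rigid as soon as it acts trivially on this lattice modulo an integer $N\geq3$ prime to $p$. Let $e$ be an idempotent of rank one in $\mathcal O_D\otimes\Z_p\cong M_2(\Z_p)$, respectively in $\mathcal O_{D,\mathfrak p}\cong M_2(\Z_p)$, and put
\[
G:=eA[p^\infty],\qquad\omega:=(e\Lie A)^\vee .
\]
The $p$-divisible group $G$ has height two and dimension one; its formal group is denoted by $\hat G$. Multiplying the level structure by $p$ defines an automorphism $\br p$ of $X_K$ of finite order, which does not change $A$.

Until \S\ref{final} we assume that $K$ is rigid and write $X=X_K$.

\begin{prop}\label{geom}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is a smooth projective curve over $\Z_p$, the group $G$ is a universal deformation at each closed point of the special fibre, and $\omega$ is ample.
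\item Let $x\in X(S)$ and let $H\subset G_x$ be a finite locally free subgroup of order $p^j$. There are a point $x/H\in X(S)$ and an isogeny $\pi_H:A_x\to A_{x/H}$ whose kernel on $G_x$ is $H$, compatibly with base change and composition. If $p=0$ on $S$ and $H$ is the kernel of the $j$-th power of Frobenius, then $x/H$ is the $j$-th Frobenius twist of $x$ and $\pi_H$ is the relative Frobenius. If $H=G_x[p]$, then $x/H=\br px$ and $\pi_H$ is multiplication by $p$.
\item For every embedding $\Z_p\hookrightarrow\C$, the bundle $\omega$ on $X(\C)$ has a continuous metric for which $\pi_H^*$ multiplies lengths by $p^{j/2}$. In particular, $\br p$ is an isometry.
\end{enumerate}
\end{prop}

\begin{proof}
Smoothness and universality follow from the Serre--Tate theorem; see \cite{BL} and \cite{HL}. On the generic fibre, $\omega$ is the Hodge line in a flat bundle of rank two, and the Kodaira--Spencer map is an isomorphism. Hence $\omega$ has degree $g-1$ on a geometric component of genus $g$. These components are compact quotients of the upper half plane by groups acting freely, so $g\geq2$. This proves (a).

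Let $H'$ be the $\mathcal O_D$-stable subgroup of $A[p^j]$, respectively of $A[\mathfrak p^j]$, with $eH'=H$. In the quaternionic case we divide $A$ by $H'$. In the unitary case we divide it by the product of $H'$ and of its annihilator in $A[\bar{\mathfrak p}^j]$ under the Weil pairing. The quotient inherits the action of $\mathcal O_D$ and the level structure, and its polarization $\lambda'$ satisfies $\pi_H^*\lambda'=p^j\lambda$. In the two special cases of (b), the subgroup of $A$ so defined is the kernel of the $j$-th power of Frobenius, respectively $A[p]$. This proves (b).

For (c), take the metric dual to the Riemann form of $\lambda$ on $e\Lie A$ and use $\pi_H^*\lambda'=p^j\lambda$.
\end{proof}

The Hasse invariant $\Ha$ is a section of $\omega^{p-1}$ on the special fibre. By (a), it vanishes at finitely many points, the \emph{supersingular} ones, and every connected component of $X_\kappa$ contains such a point. The open formal subscheme $X^{\ord}$ on which $\Ha$ is invertible is affine.

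\subsection{The Hecke operator at $p$}

Put $M_k:=H^0(X,\omega^k)\otimes_{\Z_p}W$. On the generic fibre, the subgroups of order $p$ of $G$ form a finite \'etale cover of degree $p+1$. We define
\[
(Th)(x):=\sum_{\#H=p}\pi_H^*\,h(x/H)
\]
and extend $T$ to a $W$-linear operator on $M_k[1/p]$. In the usual normalization, $T=pT_p$. The operator that matters for us is
\begin{equation}\label{L}
\LL:=1-p^{-1}\sigma T+p^{k-1}\sigma^2\br p .
\end{equation}

\subsection{The spectra}

Lurie's theorem (\cite[Theorem 8.1.4]{BL}, \cite{Lu}) provides a sheaf $\mathcal E$ of $E_\infty$-rings on the \'etale site of the $p$-adic completion of $X_K$. On an affine open, $\mathcal E$ has no odd homotopy, $\pi_{2i}$ is the module of sections of $\omega^i$, and the formal group is $\hat G$. By definition, $\TAF(K)$ is the ring of global sections of $\mathcal E$.

The $E_\infty$-ring $\Sph_W$ is a $p$-completed sum of copies of $\Sph$, with $\pi_0\Sph_W=W$. Maps from it to a connective $p$-complete $E_\infty$-ring $Y$ correspond to ring maps $\kappa\to\pi_0Y/p$ (\cite[Example 5.2.7]{Lu}). We abbreviate
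\[
R:=\TAF(K)_\kappa,\qquad R_1:=L_{K(1)}R,\qquad R_2:=L_{K(2)}R,\qquad R_{12}:=L_{K(1)}R_2,
\]
and write $\iota$ for each of the ring maps $R_1\to R_{12}$ and $R_2\to R_{12}$. Let $P_k:=H^0(X^{\ord},\omega^k)\,\hat\otimes\,W$.

\begin{lem}\label{local}
The ring $R$ is $p$-complete and $E(2)$-local, and $\pi_{2k}R=M_k$. The ring $R_1$ is even, with $\pi_{2k}R_1=P_k$ and formal group $\hat G$. The ring $R_2$ is the product of the Morava $E$-theories of $\hat G$ at the supersingular points of $X_\kappa$. The ring $R_{12}$ is even and torsion-free, and $\iota:\pi_0R_1\to\pi_0R_{12}$ is injective.
\end{lem}

\begin{proof}
Let $\mathcal E_\kappa=(\mathcal E\wedge\Sph_W)^\wedge_p$ and let $Z$ be an affine open containing the supersingular points. Then $R$ is the pullback of $\mathcal E_\kappa(X^{\ord})\to\mathcal E_\kappa(Z^{\ord})\leftarrow\mathcal E_\kappa(Z)$. The Mayer--Vietoris sequence and formal GAGA give $\pi_{2k}R=M_k$.

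The three rings are Landweber exact of height at most two, hence $E(2)$-local (\cite{Ho}). On such rings, $L_{K(1)}$ inverts $v_1$ and completes at $p$, while $L_{K(2)}$ completes at $(p,v_1)$ (compare \cite[Chapter 14]{BL}). Since $v_1=\Ha$, we get $R_1=\mathcal E_\kappa(X^{\ord})$, and $\pi_0R_2$ is the product of the completed local rings $W(\kappa(y))[[z]]$ at the supersingular points $y$. By Proposition \ref{geom}(a) and the uniqueness theorem of \cite{GH}, the factors of $R_2$ are Morava $E$-theories as $E_\infty$-rings.

Finally, $\pi_0R_{12}=\prod_yW(\kappa(y))((z))^\wedge_p$. Modulo $p$, the map $\iota$ takes Laurent expansions at the supersingular points. It is injective because these points meet every component.
\end{proof}

\section{The Igusa tower and ordinary measures}

In this section we construct the measure that replaces the Eisenstein measure. No topology is involved.

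\subsection{The Igusa tower}

The isomorphisms $\tau:\hat G[p^r]\cong\mu_{p^r}$ form a finite \'etale $(\Z/p^r)^\times$-torsor over $X^{\ord}$. Let $V_r^\circ$ be the ring of functions on its quotient by $\pm1$. Put $V_r:=V_r^\circ\,\hat\otimes\,W$, and let $V$ be the $p$-adic completion of $\bigcup_rV_r$. Thus $V_0=P_0$, and $V_r$ is a Galois extension of $V_0$ with group $\Gamma_r$.

At infinite level, $\can:=\tau^*(dt/t)$ trivializes $\omega$. It satisfies $\gamma(\can)=\gamma\cdot\can$ for $\gamma\in\Z_p^\times$, and $\can^{p-1}\equiv\Ha$ modulo $p$. Dividing by $\can^k$, we identify
\[
P_k=\{f\in V\mid\gamma(f)=\gamma^{-k}f\ \text{for all}\ \gamma\in\Gamma\}.
\]
By faithful flatness, $P_k/p^r\to V/p^r$ is injective.

\subsection{The operator $U$}

Let $C=\hat G[p]$ be the canonical subgroup, and let $\pi_C^\vee:G/C\to G$ be the isogeny with $\pi_C^\vee\pi_C=p$. It is an isomorphism on formal groups, so
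\[
\varphi(x,\tau):=(x/C,\tau\circ\pi_C^\vee)
\]
defines an endomorphism of each layer of the tower. We also write $\varphi$ for the induced endomorphism of $V_r^\circ$. The automorphism $\br p$ lifts to the tower by leaving $\tau$ unchanged.

\begin{lem}\label{trace}
The map $\varphi$ lifts the Frobenius of $V_r^\circ/p$ and is finite locally free of degree $p$. Its trace $\Tr_\varphi:V_r^\circ\to V_r^\circ$ is divisible by $p$, and commutes with $\Gamma_r$, with $\br p$ and with the inclusions $V_r^\circ\subset V_{r+1}^\circ$.
\end{lem}

\begin{proof}
Modulo $p$, the point $x/C$ is the Frobenius twist of $x$ and $\pi_C^\vee$ is the Verschiebung, so $\tau\circ\pi_C^\vee$ is the Frobenius twist of $\tau$. As $V_r^\circ/p$ is a smooth curve, $\varphi$ is finite locally free of degree $p$. It commutes with $\Gamma_r$ and $\br p$, and being a map of torsors it is the base change of $\varphi$ on $X^{\ord}$. This gives the compatibilities of the trace.

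Divisibility can be checked in the completed local rings at $\overline{\F}_p$-points. By Serre--Tate theory (\cite{Ka}) these rings have the form $W(\overline{\F}_p)[[t-1]]$, and $\varphi$ is given by $t\mapsto t^p$ in compatible coordinates on source and target. The basis elements $1,t,\dots,t^{p-1}$ have traces $p,0,\dots,0$.
\end{proof}

\begin{defi}
We set $u:=p^{-1}\br p\Tr_\varphi$, extended $W$-linearly to $V_r$ and $V$, and $U:=\sigma u$.
\end{defi}

Note that $u\varphi=\br p$ and $U(1)=1$. On quaternionic curves, the linear operators $u$ and $\varphi$ and their effect on Serre--Tate expansions appear, up to normalization, in \cite[\S3.6 and Proposition 4.17]{Br} and \cite[\S4]{Ma}. We check the usual relation with $T$ in our normalization.

\begin{lem}\label{factor}
For $k\geq2$ we have $T=pu+p^k\varphi$ on $M_k\subset P_k$. Hence $p^{-1}T$ and $\LL$ preserve $M_k$, and
\[
\LL=(1-U)(1-p^{k-1}\sigma\varphi).
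\]
\end{lem}

\begin{proof}
We may take $W=\Z_p$ and evaluate at an $\mathcal O_{\C_p}$-point $(x,\tau)$ of the tower. Since $\pi_C^\vee\pi_C=p$, we have $\pi_C^*\can=p\can$. So $C$ contributes $p^k\varphi(h)$ to $Th$.

The other $p$ subgroups $H$ are \'etale. Put $y_H=(x/H,\tau\circ\pi_H^{-1})$. Then $\pi_H^*\can=\can$, so $H$ contributes $h(y_H)$. The canonical subgroup of $G_x/H$ is $G_x[p]/H$. By Proposition \ref{geom}(b) we get $\varphi(y_H)=\br p(x,\tau)$, and the isogeny $\pi_C^\vee$ attached to $y_H$ is $\pi_H$. Thus $y_H$ determines $H$, and the $p$ points $y_H$ make up the fibre of $\varphi$ over $\br p(x,\tau)$. Their total contribution is $\br p\Tr_\varphi(h)=pu(h)$.

Since the ordinary locus is dense in the reduced special fibre, $M_k=P_k\cap M_k[1/p]$. Hence $p^{-1}T$ preserves $M_k$. The factorization follows from $u\varphi=\br p$.
\end{proof}

\subsection{Measures and their moments}\label{measures}

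Let $\Lambda$ be a $p$-complete torsion-free $V_0$-algebra. We define
\[
\D(\Lambda):=\varprojlim_r\,(V_r\otimes_{V_0}\Lambda),\qquad\D:=\D(V_0),
\]
where the transition maps are the Galois traces. An element $a=(a_r)$ defines a measure on $\Gamma$ with values in $V\hat\otimes_{V_0}\Lambda$, which gives the fibre of $\Gamma\to\Gamma_r$ over $\gamma$ the mass $\gamma(a_r)$. Its \textbf{moments} $m_k(a):=\int_\Gamma\gamma^k\,da$ satisfy
\begin{equation}\label{moment}
m_k(a)\equiv\sum_{\gamma\in\Gamma_r}\gamma^k\gamma(a_r)\pmod{p^r}.
\end{equation}
Therefore $m_k(a)\in P_k\otimes_{V_0}\Lambda$ and $m_0(a)=a_0$, and
\begin{equation}\label{kummer}
m_k(a)\equiv m_{k'}(a)\pmod{p^r}\qquad\text{if}\ k\equiv k'\pmod{(p-1)p^r}.
\end{equation}
For any $k_0$, the functions $\gamma^k$ with $k\geq k_0$ even span a dense subspace of the continuous functions $\Gamma\to\Q_p$, because $\gamma\mapsto\gamma^2$ embeds $\Gamma$ in $\Z_p^\times$. Consequently
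\begin{equation}\label{unique}
m_k(a)=0\ \text{for all large}\ k\quad\Longrightarrow\quad a=0 .
\end{equation}
By Lemma \ref{trace}, $U$ acts on $\D$ and $m_k(Ua)=Um_k(a)$. An element fixed by $U$ is a semilinear version of an ordinary family in the sense of Hida (\cite{Hi}).

\subsection{Construction of an ordinary measure of mass one}

\begin{lem}\label{finite}
The group $V_r^\circ/p$ is a union of finite $u$-stable subgroups.
\end{lem}

\begin{proof}
This is the standard degree estimate for Cartier-linear maps (see \cite{An}). Let $c$ be the reduction of $p^{-1}\Tr_\varphi$. It is additive, and $c(f^pf')=f\,c(f')$. Choose generators $x_1,\dots,x_s$ of the $\F_p$-algebra $V_r^\circ/p$, and let $F_d$ be the span of the monomials of degree at most $d$. Write a monomial as $x^{p\alpha+\beta}$ with $0\leq\beta_i<p$. Its image under $c$ is $x^\alpha c(x^\beta)$, so $c(F_d)\subset F_{d/p+d_0}$ for a constant $d_0$. Thus $F_d$ is stable under $c$ for $d\geq2d_0$. The sum of its finitely many translates under powers of $\br p$ is finite and stable under $u$.
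\end{proof}

\begin{prop}\label{lang}
If $\kappa$ contains $\F_\infty$, then there is $a\in\D$ with $a_0=1$ and $Ua=a$.
\end{prop}

\begin{proof}
By extension of scalars, it is enough to treat $\kappa=\F_\infty$.

Let $N$ be a finite $\F_p$-vector space with an endomorphism $u$. The map $1-u\otimes\sigma$ is an endomorphism of the connected algebraic group $N\otimes\overline{\F}_p$ whose differential is the identity, so it is surjective (Lang's theorem). It commutes with $\Gal(\overline{\F}_p/\F_\infty)$. This group has order prime to $p$, so taking invariants is exact on discrete $\F_p$-modules. Hence $1-u\otimes\sigma$ is surjective on $N\otimes\F_\infty$.

Now let $J^\circ$ be the kernel of the Galois trace $V_{r+1}^\circ\to V_r^\circ$. The extension is finite \'etale, so the trace is a split surjection and $J^\circ/p$ is a $u$-stable subgroup of $V_{r+1}^\circ/p$. By Lemma \ref{finite} and the previous paragraph, $1-U$ is surjective on $(J^\circ/p)\otimes\F_\infty$. By $p$-adic completeness it is surjective on $J:=J^\circ\hat\otimes W=\ker(V_{r+1}\to V_r)$.

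We start from $a_0=1$, which is fixed by $U$. Given $a_r\in V_r$ fixed by $U$, choose $b\in V_{r+1}$ with trace $a_r$. Then $(1-U)b$ lies in $J$, so it equals $(1-U)b'$ for some $b'\in J$. Set $a_{r+1}:=b-b'$.
\end{proof}

\section{Units, logarithms and $K$-theory}

We now recall the homotopy theory that we use, and express it in the language of \S3.

\subsection{The obstruction theory}

Fix $n\geq8$. Let $j:\Sigma^{-1}bo\br n\to\gl\Sph$ be the $J$-homomorphism and let $Q$ be its cofibre. For a spectrum $Y$ under $\gl\Sph$, let $N(Y)$ be the space of extensions of $\gl\Sph\to Y$ to $Q$. The functor $N$ preserves limits, and $N(Y)$ is either empty or a torsor under $\Map(bo\br n,Y)$. We need the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item For every $E_\infty$-ring $Y$, we have $\Map_{E_\infty}(MO\br n,Y)\simeq N(\gl Y)$. In particular, an orientation exists if and only if the composite $j_Y:\Sigma^{-1}bo\br n\to\gl Y$ is null. The same holds for $MSO$ and for the spectra $MU\br m$, with the corresponding $J$-homomorphisms (\cite{ABGHR}, \cite[\S2]{AHR}).

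\item If $Y$ is an $E(2)$-local $E_\infty$-ring, then the fibre of $\gl Y\to L_{E(2)}\gl Y$ has no homotopy above degree $2$ (\cite[Theorem 4.11]{AHR}). If $Y$ is also $p$-complete, it follows by $p$-completion that the fibre of $\gl Y\to L_{K(1)\vee K(2)}\gl Y$ has no homotopy above degree $3$.

\item For $i\geq1$, the Bousfield--Kuhn functor gives an equivalence $L_{K(i)}\gl Y\simeq L_{K(i)}Y$, natural in the $E_\infty$-ring $Y$. The resulting map $\ell_i:\gl Y\to L_{K(i)}Y$ is Rezk's logarithm (\cite[\S3]{Re}).

\item We have $L_{K(1)}bo\br n\simeq KO_p$ and $L_{K(2)}bo\br n\simeq0$. Moreover, there is an equivalence $L_{K(1)}Q\simeq KO_p$ under which $L_{K(1)}\Sph\simeq L_{K(1)}\gl\Sph\to L_{K(1)}Q$ is the unit map (\cite[\S7]{AHR}, after rescaling by an element of $\Z_p^\times$). We fix such an equivalence.
\end{enumerate}

For even $k$ with $2k\geq n$, choose $c_k\in\pi_{2k}Q$ with non-zero image in $\pi_{2k}bo\br n\cong\Z$. This is possible because $\pi_{2k-1}\Sph$ is finite. The image of $c_k$ in $\pi_{2k}L_{K(1)}Q\cong\Z_p$ is non-zero.

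\begin{lem}\label{kill}
Let $\nu:Q\to R_2$ be a map whose restriction to $\gl\Sph$ is an integer multiple of $\gl\Sph\to\gl R\xrightarrow{\ell_2}R_2$. Then $\nu_*c_k=0$.
\end{lem}

\begin{proof}
By (F3) and (F4), $L_{K(2)}Q\simeq L_{K(2)}\Sph$, and $\nu$ factors through a multiple of the unit $L_{K(2)}\Sph\to R_2$. The element $1+p$ of the Morava stabilizer group acts on each factor of $R_2$. It fixes the image of the unit, and acts on the torsion-free group $\pi_{2k}$ by $(1+p)^{\pm k}\neq1$. So the unit is zero on $\pi_{2k}$.
\end{proof}

\subsection{Logarithms of automorphic forms}

For $k>0$ we identify $\pi_{2k}\gl R$ with $\pi_{2k}R=M_k$.

\begin{prop}\label{logs}
Let $k\geq2$ and $h\in M_k$. Then $\ell_1(h)\equiv h$ modulo $p^{k-1}P_k$, and $\ell_2(h)$ is the image of $\LL h$ in $\pi_{2k}R_2$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.9]{Re}, $\ell_1(h)=h-p^{-1}\psi(h)$, where $\psi$ is a natural ring operation on $R_1^0(-)$ with $\psi(x)\equiv x^p$ modulo $p$. Products vanish in the reduced cohomology of $S^2$, so $\psi$ is divisible by $p$ on $\pi_2R_1$. The group $\pi_{2k}R_1$ is generated by $k$-fold external products of elements of $\pi_2R_1$. Hence $\psi$ is divisible by $p^k$ on it, which proves the first claim.

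Let $E$ be a factor of $R_2$, and let $\mathcal O'$ be the finite flat $\pi_0E$-algebra that classifies Drinfeld bases of $G[p]$. By \cite[Theorem 1.11 and \S1.12]{Re}, in $\pi_{2k}E\otimes_{\pi_0E}\mathcal O'[1/p]$ we have
\[
\ell_2(h)=h-\frac1p\sum_{\#H=p}\psi_H(h)+\frac1p\,\psi_{G[p]}(h).
\]
Here $\psi_H$ is the power operation of a subgroup $H$, say of order $p^j$. On $\pi_0$ it classifies $G/H$, viewed as a deformation of the $j$-th Frobenius twist of the special fibre of $G$. On $\pi_2$ it is given by pullback of differentials along $G\to G/H$ (\cite{And}, \cite{AHS}).

Let $x\in X(\mathcal O')$ be the tautological point. Consider the $\mathcal O'$-point of $X\otimes W$ whose components are $x/H$ and $\sigma^j$. By Proposition \ref{geom}(b), it reduces to the $j$-th Frobenius twist of the closed point and carries the deformation $G/H$. It is therefore the classifying map above. So for $h\in H^0(X,\omega^k)$ and $w\in W$ we have
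\[
\psi_H(h\otimes w)=\sigma^j(w)\,\pi_H^*h(x/H).
\]
It follows that $\sum_{\#H=p}\psi_H=\sigma T$ and $\psi_{G[p]}=p^k\sigma^2\br p$ on $M_k$. Now compare with \eqref{L}.
\end{proof}

\subsection{Maps out of real $K$-theory}

The next lemma is the analogue for our curves of computations in \cite{AHR} and \cite[\S2]{Wi}.

\begin{lem}\label{KO}
Let $Y$ be $R_1$ or $R_{12}$, and let $\Lambda=\pi_0Y$. Then $Y^{-1}(KO_p)=0$ and $Y^0(KO_p)\cong\D(\Lambda)$. The map corresponding to $a$ sends the standard generator of $\pi_{2k}KO$ to $e_km_k(a)$, where $e_k=1$ if $4\mid k$ and $e_k=2$ otherwise.
\end{lem}

\begin{proof}
By Landweber exactness, $Y\wedge KU$ is even, and its $\pi_0$ is the flat $\Lambda$-algebra classifying isomorphisms $\hat G\cong\hat{\mathbb G}_m$. Its $K(1)$-localization is its $p$-completion. So $\pi_0L_{K(1)}(Y\wedge KU)$ is the completed ring of functions on the full $\Z_p^\times$-Igusa tower over $\Lambda$. The Bott element maps to $\pm\can$, and complex conjugation acts as $-1\in\Z_p^\times$.

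By Galois descent along $KO\to KU$ (\cite{Ro}), $L_{K(1)}(Y\wedge KO)$ is the homotopy fixed point spectrum of this action. Since $-1$ acts freely on the tower, the higher group cohomology vanishes. Thus $L_{K(1)}(Y\wedge KO)$ is even, and its $\pi_0$ is the $p$-completion of
\[
\Pi:=\bigcup_rV_r\otimes_{V_0}\Lambda .
\]
Each inclusion in this union is split, with finitely generated projective cokernel. Hence $L_{K(1)}(Y\wedge KO)$ is the $p$-completion of a sum of retracts of finite free $Y$-modules, and
\[
Y^{-i}(KO_p)=\Hom_\Lambda(\Pi,\pi_iY).
\]
This is zero for odd $i$. For $i=0$, the trace forms of the \'etale algebras $V_r\otimes_{V_0}\Lambda$ identify it with $\D(\Lambda)$: the element $a$ gives the functional $f\mapsto\sum_{\gamma\in\Gamma_r}\gamma(a_rf)$ on the $r$-th term.

The generator of $\pi_{2k}KO$ has Hurewicz image $e_k\can^k$, and $\can^k$ modulo $p^r$ is defined on the $r$-th layer. Applying the functional to it gives $e_k\sum_\gamma\gamma^k\gamma(a_r)\can^k$ modulo $p^r$. We conclude by \eqref{moment}.
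\end{proof}

\section{Orientations as ordinary measures}

In this section we prove Theorem 2. The main step is to compute how the two chromatic layers of $\gl R$ are glued.

\subsection{The gluing map}

By (F3), the chromatic fracture square presents $L_{K(1)\vee K(2)}\gl R$ as the pullback of
\begin{equation}\label{fracture}
R_1\xrightarrow{\ \beta\ }R_{12}\xleftarrow{\ \iota\ }R_2,
\end{equation}
where $\beta$ is a map of spectra with $\beta\circ\ell_1\simeq\iota\circ\ell_2$. For modular curves, the relation between $\beta$ and the Atkin operator is due to \cite{AHR} (see also \cite[\S3]{Wi}). We derive its semilinear form from the congruences \eqref{kummer}.

\begin{prop}\label{glue}
Let $\mu:KO_p\to R_1$ correspond to $a\in\D$. Then $\beta\circ\mu$ corresponds to $\iota((1-U)a)$. In particular, $\beta\circ\mu$ is null if and only if $Ua=a$.
\end{prop}

\begin{proof}
Let $b\in\D(\pi_0R_{12})$ correspond to $\beta\circ\mu$. Since $\pi_*R_{12}$ is torsion-free, Lemma \ref{KO} gives $m_k(b)=\beta_*m_k(a)$ for all $k$.

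Fix $k$ and $r\geq1$. The $p^r$-th powers of local lifts of $\Ha$ glue to a section $\Ha_r$ of $\omega^{(p-1)p^r}$ on $X\otimes\Z/p^r$. Its image in $V/p^r$ is $1$, and it is invertible exactly on the ordinary locus. For large $s$, the section $m_k(a)\Ha_r^s$ therefore extends to $X\otimes W/p^r$. Since $\omega$ is ample, for large $s$ it also lifts to a form
\[
h\in M_{k'},\qquad k'=k+s(p-1)p^r>r .
\]
By construction and by \eqref{kummer}, we have $h\equiv m_k(a)\equiv m_{k'}(a)$ modulo $p^rV$. Hence $m_{k'}(a)\equiv h\equiv\ell_1(h)$ modulo $p^rP_{k'}$, by Proposition \ref{logs}. Using \eqref{kummer} for $b$, then Proposition \ref{logs} and Lemma \ref{factor}, we get modulo $p^r$
\[
m_k(b)\equiv m_{k'}(b)\equiv\beta_*\ell_1(h)=\iota(\LL h)\equiv\iota\bigl((1-U)h\bigr)\equiv\iota\bigl((1-U)m_k(a)\bigr).
\]
As $r$ and $k$ are arbitrary, \eqref{unique} shows that $b=\iota((1-U)a)$.

Finally, $\iota$ is injective on $\D$, because it is injective on $V_0$ (Lemma \ref{local}) and each $V_r$ is projective over $V_0$.
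\end{proof}

\subsection{The classification}

\begin{teor}\label{class}
For $n\geq8$ there is a bijection
\[
\pi_0\Map_{E_\infty}(MO\br n,R)\cong\{a\in\D\mid a_0=1,\ Ua=a\}.
\]
This set is either empty or uncountable.
\end{teor}

\begin{proof}
The spectrum $\Sigma^{-1}bo\br n$ is $6$-connected. So (F1), (F2) and \eqref{fracture} give
\[
\Map_{E_\infty}(MO\br n,R)\simeq N(R_1)\times_{N(R_{12})}N(R_2).
\]
By (F4), $N(R_2)$ is contractible. Let $\nu:Q\to R_2$ be its point.

Let $Y$ be $R_1$ or $R_{12}$. By (F4), $N(Y)$ is a fibre of the restriction map $\Map(KO_p,Y)\to\Omega^\infty Y$. Since $\pi_1Y=0$, the set $\pi_0N(Y)$ is a subset of $Y^0(KO_p)$. For $Y=R_1$ the fibre is taken over $1$, by the naturality in (F3). So Lemma \ref{KO} gives
\[
\pi_0N(R_1)=\{a\in\D\mid a_0=1\}.
\]
Moreover, $N(R_{12})$ is a torsor under $\Map(bo\br n,R_{12})\simeq\Map(KO_p,R_{12})$, so its fundamental groups vanish by Lemma \ref{KO}. Therefore the components of the fibre product are the classes $\mu\in\pi_0N(R_1)$ with $\beta\circ\mu=\iota\circ\nu$ in $R_{12}^0(KO_p)$.

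By Lemma \ref{kill}, $\iota\circ\nu$ kills all the classes $c_k$. Its moments thus vanish for large $k$, and $\iota\circ\nu=0$ by \eqref{unique}. The bijection now follows from Proposition \ref{glue}.

Suppose that $a$ belongs to our set. Then so does $\gamma(a)$ for all $\gamma\in\Gamma$. If $a$ were fixed by $\Gamma$, we would have $1=a_0=\#\Gamma_r\cdot a_r$ for all $r$, which is impossible when $p$ divides $\#\Gamma_r$. So $\gamma(a)\neq a$ for some $\gamma$, and the elements $a+z(\gamma(a)-a)$ with $z\in\Z_p$ are distinct members of the set.
\end{proof}

\section{Existence and non-existence}

Proposition \ref{lang} and Theorem \ref{class} already produce orientations. In this last section we show that the hypothesis on $\kappa$ is necessary, and then we remove the condition on the level for $p\geq5$.

\subsection{The archimedean obstruction}

\begin{lem}\label{inj}
If $\kappa$ does not contain $\F_\infty$ and $k\geq4$, then $\LL$ is injective on $M_k$.
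\end{lem}

\begin{proof}
Let $B$ be the kernel. It is a closed, saturated, $\sigma$-stable $\Z_p$-submodule of $M_k$. We first show that $\sigma$ has finite order on $B$.

The group $B/p$ consists of fixed vectors of the $\sigma$-linear map $p^{-1}\sigma T$ on the finite-dimensional $\kappa$-vector space $M_k/p$. Fixed vectors that are independent over $\F_p$ are independent over $\kappa$. So $B/p$ is finite, and $B$ is free of finite rank over $\Z_p$. Let $d_m$ be the order of $\sigma$ on $B/p^m$. Then $d_m$ divides both $d_{m+1}$ and $d_1p^{m-1}$.

Write the elements of $B/p^m$ in a $\Z_p$-basis of $H^0(X,\omega^k)$. Their coordinates are Witt vectors of length $m$, whose components generate a subfield of $\kappa$ on which Frobenius has order $d_m$. Thus $\F_{p^{d_m}}\subset\kappa$. By hypothesis, the power of $p$ dividing $d_m$ is bounded. So the sequence $d_m$ is eventually constant, say equal to $d$, and $\sigma^d=1$ on $B$.

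Now let $h\in B$. It has coefficients in $W(\F_{p^d})$, which we embed in $\C$. For $i\in\Z/d$, let $h_i$ be the form on $X(\C)$ defined by $\sigma^ih$. The equation $\LL\sigma^ih=0$ reads
\[
p^{k-1}\br ph_{i+2}=p^{-1}Th_{i+1}-h_i .
\]
Let $\rho$ be the largest of the supremum norms of the $h_i$. It is finite because $X(\C)$ is compact. By Proposition \ref{geom}(c),
\[
p^{k-1}\rho\leq\bigl((p+1)p^{k/2-1}+1\bigr)\rho .
\]
For $k\geq4$ we have $p^{k-1}-(p+1)p^{k/2-1}\geq p(p^2-p-1)\geq2$. Hence $\rho=0$ and $h=0$.
\end{proof}

\begin{prop}\label{order}
If $\kappa$ does not contain $\F_\infty$, then $j_R$ has infinite order in $[\Sigma^{-1}bo\br n,\gl R]$ for every $n\geq8$.
\end{prop}

\begin{proof}
Suppose that $d\cdot j_R=0$ with $d\geq1$. Then $d$ times the map $\gl\Sph\to\gl R$ extends to a map $f:Q\to\gl R$. The composite $\ell_1\circ f$ factors through a map $KO_p\to R_1$, which corresponds to some $a\in\D$ with $a_0=d$.

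Put $h_k:=f_*c_k\in M_k$. By Lemma \ref{kill}, $\ell_2(h_k)=0$. The map $M_k\to\pi_{2k}R_2$ is injective, since the supersingular points meet every component. So Proposition \ref{logs} gives $\LL h_k=0$, and $h_k=0$ by Lemma \ref{inj}.

On the other hand, $\ell_1(h_k)$ is $m_k(a)$ times a non-zero element of $\Z_p$, by Lemma \ref{KO}. Thus $m_k(a)=0$ for large $k$, and $a=0$ by \eqref{unique}. This contradicts $a_0=d$.
\end{proof}

\begin{rmk}
If $\kappa\supset\F_\infty$ and $f$ comes from an orientation, the same argument gives forms $h_k\in M_k$ with $\LL h_k=0$, infinitely many of them non-zero. They are the counterparts of the Eisenstein series in the Witten genus. By Lemma \ref{inj}, no non-zero $h_k$ has coefficients in the Witt vectors of a finite field.
\end{rmk}

\subsection{Results on orientations}\label{final}

From now on the level $K$ is arbitrary.

\begin{teor}\label{main}
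If for some $n$ there is an $E_\infty$-map from $MO\br n$ or $MU\br n$ to $\TAF(K)_\kappa$, then $\kappa$ contains $\F_\infty$. Conversely, if $\kappa$ contains $\F_\infty$, and if $K$ is rigid or $p\geq5$, then there is an $E_\infty$-map $M\mathrm{String}\to\TAF(K)_\kappa$.
\end{teor}

\begin{proof}
For the first claim we may increase $n$ and shrink $K$, so we assume that $n\geq8$ and that $K$ is rigid. An orientation by $MO\br n$ gives $j_R=0$. An orientation by $MU\br n$ gives $2j_R=0$, because complexification followed by realification is multiplication by $2$ on $bo\br n$. In either case Proposition \ref{order} shows that $\kappa\supset\F_\infty$.

For rigid $K$, the converse follows from Proposition \ref{lang} and Theorem \ref{class}. Let $p\geq5$ and let $K$ be arbitrary. Let $K'$ be the subgroup of $K$ acting trivially modulo $3$, which is normal and rigid, and put $\Delta=K/K'$.

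The group $\mathbf G(\Q_3)$ has no element of order $p$. Indeed, its centre is $\Q_3^\times$ or $(F\otimes\Q_3)^\times$, and its adjoint group is a form of $\mathrm{PGL}_2$ over $\Q_3$; an element of prime order in any of these groups has order $2$ or $3$. Compact subgroups of $\mathbf G(\Q_3)$ are virtually pro-$3$, so they have order prime to $p$. As $\Delta$ is a quotient of such a group, $p\nmid\#\Delta$.

By \'etale descent, and because $\#\Delta$ is invertible, $\TAF(K)_\kappa=(\TAF(K')_\kappa)^{h\Delta}$. The functor $\Map(\Sigma^{-1}bo\br8,\gl(-))$ preserves limits, and on $p$-complete rings its homotopy groups are $\Z_p$-modules. It follows that
\[
[\Sigma^{-1}bo\br8,\gl\TAF(K)_\kappa]=[\Sigma^{-1}bo\br8,\gl\TAF(K')_\kappa]^\Delta .
\]
The obstruction of (F1) vanishes at level $K'$, so it vanishes at level $K$.
\end{proof}

At infinite level, the necessary constants are supplied by the tower itself.

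\begin{cor}\label{infinite}
For every prime $p$ there is an $E_\infty$-map $M\mathrm{String}\to\bigl(\varinjlim_K\TAF(K)\bigr)^\wedge_p$.
\end{cor}

\begin{proof}
Call the target $Y$. At infinite level, the Weil pairing provides a compatible system of primitive roots of unity of all orders prime to $p$. So $\pi_0Y/p$ is an algebra over $\F_p\otimes\Z[\mu_m:p\nmid m]$. This is the ring of locally constant functions $f:\prod_{\ell\neq p}\Z_\ell^\times\to\overline{\F}_p$ with $f(px)=f(x)^p$.

The closed subgroup generated by $p$ is isomorphic to $\hat\Z$, and the quotient map by it has a continuous section. So there is a continuous function $v:\prod_{\ell\neq p}\Z_\ell^\times\to\hat\Z$ with $v(px)=v(x)+1$. Then $z\mapsto(x\mapsto\sigma^{v(x)}z)$ defines a ring map $\overline{\F}_p\to\pi_0Y/p$. It lifts to an $E_\infty$-map $\Sph_{W(\overline{\F}_p)}\to Y$, which gives $\TAF(K)_{\overline{\F}_p}\to Y$ for any rigid $K$. Now apply Theorem \ref{main}.
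\end{proof}

The last result uses one further input, the stable complex Adams conjecture (\cite{Fr}). It says that, for $s$ prime to $p$, the map of spectra $\Sigma^{-1}bu\br2\to\gl\Sph$ becomes null after $p$-completion and precomposition with $\psi^s-1$.

\begin{cor}\label{complex}
If $p\geq5$ and $\kappa$ contains $\F_\infty$, then there are $E_\infty$-maps from $MU$ and from $MSO$ to $\TAF(K)_\kappa$.
\end{cor}

\begin{proof}
The obstructions of (F1) factor through the $p$-complete spectrum $\tau_{\geq1}\gl\TAF(K)_\kappa$, so we may complete their sources at $p$. The Adams splitting writes $bu\br2_p=b_1\vee\dots\vee b_{p-1}$, where $b_i$ has its homotopy in the degrees $2i+2(p-1)m$ with $m\geq0$.

If $s$ is a primitive root modulo $p$, then $\psi^s-1$ is an equivalence on $b_i$ for $i<p-1$. So the obstruction vanishes on these summands. Since $2p-2\geq8$, the realification map on $b_{p-1}$ lifts to $bo\br8_p$, where the obstruction vanishes by Theorem \ref{main}. This gives the map from $MU$. Precomposing with complexification shows that twice the obstruction for $MSO$ is zero, and $2$ is invertible.
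\end{proof}

\end{document}
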